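\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\diamond$\par\medskip}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Sharp Out-degree Thresholds for Out-colourings of Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(r,k)$ be the least $d$ such that every tournament of minimum out-degree at least $d$ can be partitioned into $r$ sets, each containing at least $k$ out-neighbours of every vertex. Alon, Bang-Jensen and Bessy proved that $f(2,k)=2k+O(\sqrt k)$. We prove that
$f(r,k)=rk+\Theta(r\sqrt{k\ln r}+r\ln r)$ for all $r\ge2$ and $k\ge1$, and we determine $f(r,k)-rk$ asymptotically as $r\to\infty$, uniformly in $k$. In particular $f(r,1)\sim r\ln r$, and $f(r,k)-rk\sim r\sqrt{2k\ln r}$ when $k/\ln r\to\infty$. The partition can be chosen balanced, and a single partition works for all $k$. For two sets we show that $2k+(1+\delta)\sqrt k\le f(2,k)\le 2k+2.94\sqrt k$ for all large $k$, where $\delta>0$ is an absolute constant. The lower bound exceeds the eigenvalue bound given by the Paley tournaments.
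\end{abstract}

\section{Introduction}

An {\bf $r$-partition} of a digraph splits its vertices into $r$ classes, also called colours. It is {\bf balanced} if the class sizes differ by at most one, and {\bf $k$-good} if every vertex has at least $k$ out-neighbours in every class. The 1-good 2-partitions are the 2-out-colourings of Alon, Bang-Jensen and Bessy~\cite{ABB}. No bound on the minimum out-degree forces such a partition in a general digraph, but for tournaments there is one. Let $f(r,k)$ be the least $d$ such that every tournament of minimum out-degree at least $d$ has a $k$-good $r$-partition. Clearly $f(r,k)\ge rk$.

Theorem 7.1 of~\cite{ABB} states that $f(2,k)\le 2k+c_1\sqrt k$ for all $k$, even for balanced partitions, and that $f(2,k)\ge 2k+c_2\sqrt k$ for infinitely many $k$. The constant $c_1$ was not optimized and is at least $1000$ in that proof. The lower bound comes from the eigenvalues of Paley tournaments, which give $c_2=1-o(1)$. For $r$ classes it is noted in~\cite{ABB} that out-degree $(1+o(1))rk$ is enough as $k\to\infty$. Yang, Bai, Wang and Wu~\cite{YBWW} independently found bisections which split all out-neighbourhoods nearly in half. Recently Chen and Wang~\cite{CW} showed that a tournament has a vertex set of any prescribed size which meets each $N^+(v)$ in the proportional number of vertices, up to an error $O(\sqrt{d^+(v)})$.

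Our main result (Theorem~\ref{main}) treats all $r$ and $k$. Put
$$H(y,\mu)=y\ln(y/\mu)-y+\mu ,$$
the exponent in the Chernoff bound. We prove that
$$f(r,k)=rk+\Theta\bigl(r\sqrt{k\ln r}+r\ln r\bigr)\quad\mbox{and}\quad H\bigl(k,f(r,k)/r\bigr)=\ln r+O(\ln\ln 2r),$$
with absolute implied constants. The second formula determines the excess $f(r,k)-rk$ up to a factor $1+O(\ln\ln r/\ln r)$, uniformly in $k$. A random partition would need $\ln(rk)$ in place of $\ln r$, while a direct iteration of partial colourings, as in~\cite{Sp,ABB,CW}, loses at least a constant factor in the excess. We avoid both losses by a rounding theorem which keeps the exact Chernoff exponent. For $r=2$ we improve both constants of~\cite{ABB}, to $c_1=2.94$ and $c_2=1+\delta$ for all large $k$ (Theorem~\ref{two}). That part builds on the work of Reis and Song~\cite{RS} on the constant in Spencer's theorem.

Section~\ref{prel} collects notation and simple estimates, and Section~\ref{round} contains the rounding theorem. In Section~\ref{rparts} we prove the main result and list some consequences. Section~\ref{twoparts} deals with two classes, and Section~\ref{rem} says what remains open.

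\section{Terminology and preliminaries}\label{prel}

We write $N^+(v)$ and $d^+(v)$ for the out-neighbourhood and out-degree of $v$. For a real function $\chi$ we put $\chi(S)=\sum_{u\in S}\chi(u)$. Implied constants are absolute unless stated otherwise.

\begin{observation}\label{count}
A digraph with independence number at most $\alpha$ has at most $\alpha(2s+1)$ vertices of out-degree at most $s$. The same holds for in-degrees.
\end{observation}
Indeed, these vertices induce an underlying graph of average degree at most $2s$, and Tur\'an's theorem applies.

The {\bf rotational tournament} $RT_{2h+1}$ has vertex set $\mathbb Z_{2h+1}$ and $N^+(i)=\{i+1,\dots,i+h\}$. For a prime $q\equiv3\pmod 4$, the {\bf Paley tournament} $P_q$ is regular, and its adjacency matrix $M$ satisfies (see~\cite[Section 7]{ABB})
\begin{equation}\label{paley}
\|Mx\|_2^2=\tfrac{q+1}{4}\|x\|_2^2\qquad\mbox{whenever }\textstyle\sum_v x_v=0 .
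\end{equation}
So for any $x$, the variance of the entries of $Mx$ is $(q+1)/4$ times that of the entries of $x$. By the prime number theorem for progressions, there are such primes $q=(1-o(1))y$, $q\le y$, as $y\to\infty$.

Our examples have the following form. Take a tournament on a set $A$, a regular tournament on a disjoint set $B$ with $|B|\ge 2d+1$, and sets $B_v\subseteq B$ for $v\in A$. Their {\bf completion} is the tournament in which each $v\in A$ dominates $B_v$ and is dominated by $B\setminus B_v$. The vertices of $B$ have out-degree at least $d$ in it.

The function $H(y,\mu)$, defined for $y\ge0$ and $\mu>0$, is convex in each variable and vanishes at $y=\mu$. Since $H(y,\mu)=\int_\mu^y (y-s)s^{-1}ds$,
\begin{equation}\label{H1}
\frac{(y-\mu)^2}{2\max(y,\mu)}\le H(y,\mu)\le\frac{(y-\mu)^2}{2\min(y,\mu)} .
\end{equation}
Consequently
\begin{equation}\label{H2}
H(y,\mu)\le\Lambda\quad\mbox{implies}\quad|y-\mu|\le\sqrt{2\Lambda\min(y,\mu)}+2\Lambda .
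\end{equation}

\begin{lemma}\label{stab}
Let $K$ be fixed, $L\ge3$, $\mu,\mu'\ge1/2$ and $y,y'\ge0$. Suppose that $H(y,\mu)\le KL$, $|y'-y|\le K(1+\sqrt{\mu/L})$ and $|\mu'-\mu|\le K\sqrt\mu/L$. Then $H(y',\mu')\le H(y,\mu)+O_K(\ln L)$.
\end{lemma}

\pf Constants may depend on $K$. By (\ref{H2}), both $y$ and $y'$ are within $O(\sqrt{\mu L}+L)$ of $\mu$. First move $y$ to $y'$, using $\partial H/\partial y=\ln(y/\mu)$. If $\mu/L$ exceeds a large constant, the derivative is $O(\sqrt{L/\mu})$ on an interval of length $O(\sqrt{\mu/L})$, so $H$ changes by $O(1)$. Otherwise the interval has length $O(1)$ and lies in $[0,O(L)]$, so $H$ changes by $O(\ln L)$. Next move $\mu$ to $\mu'$. As $\mu'=\Theta(\mu)$, the derivative $\partial H/\partial\mu=1-y'/\mu$ is $O((\sqrt{\mu L}+L)/\mu)$ on the way, and $H$ changes by $O(1)$. \qed

\section{Rounding with the exact Chernoff exponent}\label{round}

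Throughout this section $Z_1,\dots,Z_n$ are independent random variables with finite ranges.

\begin{theorem}\label{core}
Let $L=\ln\beta\ge3$. For $0\le i\le m$ let $X_i=\sum_j\xi_{ij}(Z_j)$, where all functions $\xi_{ij}$ take values in $[0,1]$, and let $\mu_i=\E X_i$. Suppose that $\mu_i\ge i/\beta$ for all $i\ge1$. Then there are values of $Z_1,\dots,Z_n$ for which $|X_0-\mu_0|\le4L$ and
$$H(X_i,\mu_i)\le L+O(\ln L)\qquad(1\le i\le m).$$
\end{theorem}

The proof changes the distributions of the $Z_j$ step by step. A {\bf state} is a sequence $x=(x_1,\dots,x_n)$, where $x_j$ is a probability vector on the range of $Z_j$. The index $j$ is {\bf decided} if $x_j$ is a point mass. A {\bf product function} has the form $Y(x)=\prod_j\ell_j(x_j)$, where each $\ell_j$ is affine and positive.

The next lemma combines pessimistic estimators~\cite{Ra} with the second-order potential arguments of~\cite{LRR,BLV,PV,RS}. Raising the estimators to a power just below~$1$ is what preserves the exponent.

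\begin{lemma}\label{step}
Let $0<\theta<1$ and let $\Phi=\sum_iw_iY_i^\theta$, where the $Y_i$ are product functions and $w_i\ge1$. Let $a$ affine functions of the state be given. Suppose that $Y_i(x)\le1$ for all $i$ and $\Phi(x)<F$, where $F$ is an integer. Then there is a state $x'$ such that
\begin{enumerate}
\item $x'$ agrees with $x$ on the decided indices of $x$ and on the $a$ affine functions, and $Y_i(x')\le1$ for all $i$;
\item $\Phi(x')<F$, and $x'$ has at most $(a+F-1)/(1-\theta)$ undecided indices.
\end{enumerate}
\end{lemma}

\pf Choose $\eta>0$ with $\Phi(x)+\eta n<F$. On the compact set of states satisfying 1, let $x'$ minimize $\Phi(x')-\eta\sum_j\|x'_j\|_2^2$. Then $\Phi(x')<F$, so at most $F-1$ of the $Y_i$ are {\bf tight}, meaning $Y_i(x')=1$.

Let $J$ be the set of undecided indices of $x'$. For each $j\in J$ fix two points in the support of $x'_j$. For small $t\in\mathbb R^J$, let $x'(t)$ be obtained by moving mass $t_j$ from the first point to the second, for every $j\in J$. Then
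$$Y_i(x'(t))=Y_i(x')\prod_{j\in J}(1+g_{ij}t_j)\le Y_i(x')\,e^{\langle g_i,t\rangle}$$
for some vectors $g_i$. Let $E$ be the space of those $t$ which preserve the affine functions and are orthogonal to $g_i$ for all tight $Y_i$. Then $\dim E\ge|J|-a-(F-1)$, and $x'(t)$ satisfies 1 for all small $t\in E$.

Put $c_i=w_iY_i(x')^\theta$ and $D_j=\sum_ic_ig_{ij}^2+4\eta/\theta$. The second derivative of the minimized function in any direction $t\in E$ is non-negative, which says that
$$\sum_{j\in J}D_jt_j^2\le\theta\sum_ic_i\langle g_i,t\rangle^2 .$$
Sum this over a basis of $E$ that is orthonormal for the form on the left. By Bessel's inequality,
$\dim E\le\theta\sum_ic_i\sum_{j\in J}g_{ij}^2/D_j\le\theta|J|$. The bound on $|J|$ follows. \qed

\noindent{\bf Proof of Theorem~\ref{core}: }
Let $\xi_{ij}(x)$ and $X_i(x)$ denote expectations in the state $x$. These are affine in $x$. We shall use
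\begin{equation}\label{conv}
e^{\lambda p}\le1+(e^\lambda-1)p\le \min\bigl\{e^{(e^\lambda-1)p},\ e^{\lambda p+\lambda^2/8}\bigr\}\qquad(0\le p\le1),
\end{equation}
where the last bound is Hoeffding's lemma~\cite{Ho}. Put
$$\theta=1-1/L,\quad\tau=\lceil\log_2(\beta L^3)\rceil,\quad\omega=2^{1+1/L},\quad\Lambda=L+4\ln L+C_0 .$$
Since $\omega^\tau=O(\beta L^3)$, we can choose the absolute constant $C_0$ so that $2\omega^\tau e^{-\theta\Lambda}\le1/(4L)$.

Let $i\ge1$. The equation $H(y,\mu_i)=\Lambda$ has at most two positive roots. For each such root $y$ put $\lambda=\ln(y/\mu_i)$, and call
$$Y(x)=e^{-\lambda y}\prod_j\bigl(1+(e^\lambda-1)\xi_{ij}(x)\bigr)$$
a {\bf main term} of $i$. By (\ref{conv}), $Y(x)\le e^{-\Lambda}$ whenever $X_i(x)=\mu_i$. Also by (\ref{conv}), if all main terms of $i$ are at most $1$, then $H(X_i(x),\mu_i)\le\Lambda$.

Start with the given distributions, and take $\sigma_0\ge1$ with $2^{\sigma_0}>m$. We apply Lemma~\ref{step} in stages $\sigma=\sigma_0,\sigma_0-1,\dots,0$, with $F=2^\sigma$ in stage $\sigma$. We preserve $X_0(x)$ in all stages except the last. The role of $i\ge1$ in stage $\sigma$ depends on $u=\lfloor\log_2i\rfloor-\sigma$.
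\begin{itemize}
\item If $u<0$, then $X_i(x)$ is one of the preserved affine functions.
\item If $0\le u\le\tau$, then the main terms of $i$ occur in $\Phi$ with weight $\omega^{\tau-u}$.
\item If $u>\tau$, then two {\bf late terms} of $i$, defined below, occur in $\Phi$ with weight $1$. They are used in this stage only.
\end{itemize}
At most $2^\sigma$ affine functions are preserved in stage $\sigma$, and none in stage $0$. Hence a stage $\sigma<\sigma_0$ begins with at most $n_\sigma=2^{\sigma+2}L$ undecided indices, and none is left after stage $0$.

Let $x^0$ be the state at the beginning of stage $\sigma$ and $J$ its set of undecided indices. With $t=\sqrt{2un_\sigma}$ and $\lambda=\pm4t/n_\sigma$, the late terms of $i$ are
$$Y(x)=e^{-|\lambda|t}\prod_{j\in J}e^{-\lambda\xi_{ij}(x^0)}\bigl(1+(e^\lambda-1)\xi_{ij}(x)\bigr).$$
By (\ref{conv}) we have $Y(x^0)\le e^{-2t^2/n_\sigma}=e^{-4u}$, so $Y(x^0)^\theta\le4^{-u}$. If both late terms are at most $1$ at the end of the stage, then $X_i(x)$ has moved by at most $t$ during it.

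We check by induction that Lemma~\ref{step} applies in stage $\sigma$. All terms start at most $1$. The weights of the terms inherited from the previous stage have been divided by $\omega$, so these terms contribute to $\Phi(x^0)$ less than
$$2^{\sigma+1}/\omega\le2^\sigma\bigl(1-1/(2L)\bigr).$$
There are at most $2^\sigma$ indices $i$ with $u=0$. They still satisfy $X_i(x^0)=\mu_i$, so they contribute at most $2^{\sigma+1}\omega^\tau e^{-\theta\Lambda}\le2^\sigma/(4L)$. The late terms contribute at most $\sum_{u>\tau}2^{\sigma+u+1}4^{-u}=2^{\sigma+1-\tau}\le2^\sigma/(4L)$. Thus $\Phi(x^0)<2^\sigma$, as needed.

Consider the final state. At most $4L$ indices were undecided before stage $0$, so $|X_0-\mu_0|\le4L$. Let $i\ge1$ and $s=\lfloor\log_2i\rfloor$. After the last stage that uses the main terms of $i$ we have $H(X_i(x),\mu_i)\le\Lambda$. If $s\le\tau$, this is stage $0$ and we are done. Otherwise $\mu_i\ge2^s/\beta\ge L^3$, and the later stages move $X_i(x)$ by at most
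$$\sum_{u>\tau}\sqrt{2^{s-u+3}uL}=O\bigl(\sqrt{2^{s-\tau}\tau L}\bigr)=O\bigl(\sqrt{\mu_i/L}\bigr).$$
Lemma~\ref{stab} completes the proof. \qed

\section{$r$-partitions of tournaments with out-degree at least $k$ to all sets}\label{rparts}

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that for all $r\ge2$ and $k\ge1$:
\begin{enumerate}
\item $c\,r(\sqrt{k\ln r}+\ln r)\le f(r,k)-rk\le C\,r(\sqrt{k\ln r}+\ln r)$;
\item $\bigl|H(k,f(r,k)/r)-\ln r\bigr|\le C\ln\ln 2r$.
\end{enumerate}
The upper bounds remain true for balanced partitions of semicomplete digraphs.
\end{theorem}

The upper bounds follow from a statement in which $k$ does not appear, and each vertex is treated according to its own degree.

\begin{theorem}\label{local}
Let $r\ge2$. Every digraph with independence number at most $\alpha$ has a balanced partition $(V_1,\dots,V_r)$ such that
$$H\bigl(|S\cap V_c|,\,|S|/r\bigr)\le\ln(\alpha r)+O(\ln\ln 2\alpha r)$$
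for every class $V_c$ and every out- or in-neighbourhood $S$ with $|S|\ge r$.
\end{theorem}

\subsection{Proofs of the upper bounds}

Applying Theorem~\ref{core} to all $r$ colours at once would give $\ln(\alpha r^2)$. We therefore first split the vertices into groups, by recursive halving as in Doerr and Srivastav~\cite{DS}, and then colour each group with few colours. Feige, Halld\'orsson, Kortsarz and Srinivasan~\cite{FHKS} used two such phases for the domatic number.

\medskip
\noindent{\bf Proof of Theorem~\ref{local}: }
List the neighbourhoods of size at least $r$ as $S_1,S_2,\dots$ in order of increasing size. Put $\mu_i=|S_i|/r\ge1$, $\beta=12\alpha r$ and $L=\ln\beta\ge3$. Observation~\ref{count} gives $i\le6\alpha|S_i|$, that is, $\mu_i/2\ge i/\beta$. Let $Q=\lceil C_1L^3\rceil$ for a large absolute constant $C_1$.

A {\bf group} $(U,g)$ is a vertex set $U$ to which $g$ colours are allotted. Start with $(V,r)$, where $V$ is the whole vertex set. As long as some group has $g\ge2Q$, we split it into groups $(U',g')$ and $(U'',g'')$ with $g'=\lfloor g/2\rfloor$ and $g''=\lceil g/2\rceil$. We maintain
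\begin{equation}\label{inv}
\Bigl|\frac{|S_i\cap U|}{g}-\mu_i\Bigr|\le\frac{\sqrt{\mu_i}}{L}\quad\mbox{for all }i,\qquad\Bigl|\frac{|U|}{g}-\frac{|V|}{r}\Bigr|\le1 .
\end{equation}
To split $(U,g)$, put each vertex in $U'$ independently with probability $g'/g$, and apply Theorem~\ref{core} to $X_0=|U'|$ and $X_i=|S_i\cap U'|$. By (\ref{inv}) we have $g'\mu_i/2\le\E X_i\le2g'\mu_i$, so the theorem applies. By (\ref{H2}) the resulting split has $|X_i-\E X_i|=O(\sqrt{g'\mu_iL})$, and the errors for $U''$ are the negatives of those for $U'$. So when we pass to a new group with $\hat g$ colours, the ratio $|S_i\cap U|/g$ changes by $O(\sqrt{\mu_iL/\hat g})$ and $|U|/g$ changes by at most $4L/\hat g$. Along a sequence of splits, $\hat g$ decreases geometrically and stays at least $Q$. The total changes are thus $O(\sqrt{\mu_iL/Q})$ and $O(L/Q)$, and (\ref{inv}) persists if $C_1$ is large.

Now let $(U,g)$ be a final group, so $g<2Q$. Cut $U$ into blocks of $g$ vertices and at most one smaller block. Independently for each block, take a uniformly random injection into the $g$ colours of the group. Let $X_{i,c}$ be the number of vertices of $S_i\cap U$ with colour $c$. Each block contributes $0$ or $1$ to it, and $\E X_{i,c}=|S_i\cap U|/g\ge i/\beta$. In lexicographic order the pair $(i,c)$ has position at most $2Qi$. Hence Theorem~\ref{core}, with $2Q\beta$ in place of $\beta$, gives a colouring of $U$ with
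$$H\bigl(X_{i,c},|S_i\cap U|/g\bigr)\le L+O(\ln L)\qquad\mbox{for all }i,c .$$

The size of each colour class is within $1$ of $|U|/g$ for its group, hence within $2$ of $|V|/r$. We can therefore balance the partition so that each class gains or loses at most $3$ vertices. This changes each $X_{i,c}$ by at most $3$. The theorem follows from (\ref{inv}) and Lemma~\ref{stab}. \qed

Let $\Lambda$ be the bound in Theorem~\ref{local} for $\alpha=1$, and let $d\ge rk$ be the least integer with $H(k,d/r)\ge\Lambda$. If $|S|\ge d$ and $y<k$, then $H(y,|S|/r)>\Lambda$. So in a semicomplete digraph of minimum out-degree at least $d$, the partition of Theorem~\ref{local} is $k$-good. Thus $f(r,k)\le d$. As $\partial H/\partial\mu\le1$, we have $H(k,d/r)\le\Lambda+1$. Together with (\ref{H2}) this proves both upper bounds of Theorem~\ref{main}.

\subsection{Proofs of the lower bounds}

For large $r$ we use a first moment argument in the spirit of Erd\H{o}s~\cite{Er}. The vertices of small out-degree get sparse random out-neighbourhoods in a large set. The extra difficulty in a tournament is that they also dominate each other.

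\begin{proposition}\label{lower}
There are absolute constants $r_0,C$ such that if $r\ge r_0$, $d\ge rk$ and $H(k,d/r)\le\ln r-C\ln\ln r$, then $f(r,k)>d$.
\end{proposition}

\pf Put $L=\ln r$, $\mu=d/r$ and $h=\lfloor d/L^5\rfloor$. By (\ref{H1}), $\mu-k\le\sqrt{2\mu L}$. Let $A$ carry $RT_{2h+1}$, and let $|B|$ be the least odd integer with $h+|B|/L\ge d+3\sqrt{dL}$. Independently for each $v\in A$, form $B_v$ by taking each vertex of $B$ with probability $1/L$, conditioned on $|B_v|\ge d-h$. By the Chernoff bound this condition fails with probability at most $r^{-2}$. The completion $T$ has minimum out-degree at least $d$, and its vertex set $V$ has size at most $2dL$.

For $X\subseteq V$ with $a=|X\cap A|$ and $b=|X\cap B|$, put
$$w(X)=\frac a2+\frac bL,\qquad p(X)=\Pr\Bigl[\mathrm{Bin}(b,1/L)<k-\frac a2\Bigr].$$
Call $X$ {\bf rich} if every vertex of $A$ has at least $k$ out-neighbours in $X$. The vertices $i$ and $i+h$ have disjoint out-neighbourhoods in $A$. So at least $h$ vertices of $A$ have at most $a/2$ out-neighbours in $X\cap A$, and $X$ is rich with probability at most $(1-p(X)+r^{-2})^h$. If $p(X)\ge L^8/r$, this is at most $e^{-\mu L^3/2}$. A set with $w(X)\le2\mu$ has at most $2\mu L$ elements, and there are at most $(er)^{2\mu L}=e^{O(\mu L^2)}$ such sets. Hence we can fix $T$ so that
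\begin{equation}\label{rich}
\mbox{every rich set $X$ with $w(X)\le2\mu$ has }p(X)<L^8/r .
\end{equation}

Suppose that $T$ has a $k$-good $r$-partition. All its classes are rich. A binomial variable is at most its mean rounded up with probability at least $1/2$, so (\ref{rich}) shows that every class has $w>k-1$. Fewer than $r/L^2$ classes have $a>3\mu/L^3$. Averaging $w-(k-1)$ over the other classes, we find a class $X$ with $a\le3\mu/L^3$ and
$$w(X)-(k-1)\le\frac{w(V)/r-(k-1)}{1-L^{-2}} .$$
Here $w(V)\le d+3\sqrt{dL}+2$, so $w(X)\le\mu+O(\sqrt\mu/L)\le2\mu$. We shall contradict (\ref{rich}) by showing that
\begin{equation}\label{tail}
p(X)\ge L^{-O(1)}e^{-H(k,\mu)} ,
\end{equation}
which exceeds $L^8/r$ when $C$ is large.

Increasing $b$ only decreases $p(X)$. So we may assume that $\nu=b/L$ satisfies $0\le\nu-(\mu-a/2)=O(\sqrt\mu/L)$. If $a\ge1$, then $\mu\ge L^3/3$ and $k-a/2=(1-O(1/L))\mu$, so (\ref{H1}) gives
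$$H(k-a/2,\mu-a/2)\le H(k,\mu)+O(1).$$
This is trivial if $a=0$. Let $z$ be any of the $\lceil\sqrt{k/L}\,\rceil$ largest integers smaller than $k-a/2$. Then $0\le z<\nu$, and Lemma~\ref{stab} gives $H(z,\nu)\le H(k,\mu)+O(\ln L)$. By Stirling's formula,
$$\Pr[\mathrm{Bin}(b,1/L)=z]=\Omega(k^{-1/2})\exp\bigl(-H(z,\nu)-H(b-z,b-\nu)\bigr).$$
By (\ref{H1}), $H(b-z,b-\nu)\le H(z,\nu)/(L-1)=O(1)$. Summing over $z$ proves (\ref{tail}). \qed

\noindent{\bf Proof of Theorem~\ref{main}, lower bounds: }
Part 2 follows from Proposition~\ref{lower} when $r\ge r_0$, and from $H\ge0$ when $r<r_0$. For large $r$ it gives $H(k,\mu)\ge\frac12\ln r$, where $\mu=f(r,k)/r$. Part 1 then follows from $H(k,\mu)\le\mu-k$ and (\ref{H1}). It remains to show that $f(r,k)-rk=\Omega_r(\sqrt k)$ for each fixed $r$.

First, $f(r,k)>rk$. Indeed, let $d=rk$. In a $k$-good $r$-partition of $RT_{2d+1}$, each out-neighbourhood has exactly $k$ vertices of each colour. Comparing consecutive out-neighbourhoods shows that $i$ and $i+d$ always have the same colour. As $\gcd(d,2d+1)=1$, only one colour is used, which is absurd.

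Now let $k\to\infty$ and $d=rk+\lfloor\sqrt k/2\rfloor$. Let $A$ carry $P_q$, where $q=(2-o(1))d\le2d+1$. Let all $B_v$ be the same set of size $d-(q-1)/2=o(k)$. In a $k$-good $r$-partition of the completion, each $v\in A$ has between $k$ and $k+\sqrt k/2$ out-neighbours in $V_1$. So the numbers $|N^+(v)\cap V_1\cap A|$, $v\in A$, have mean $k+o(k)$ and variance at most $k/16$. The mean shows that $V_1\cap A$ has density $1/r+o(1)$ in $A$. By (\ref{paley}) the variance is then $(1+o(1))(1-1/r)k/2>k/16$, a contradiction. \qed

\subsection{Consequences}

\begin{itemize}
\item Let $\mu>k$ solve $H(k,\mu)=\ln r$. By part 2 of Theorem~\ref{main} and the convexity of $H(k,\cdot)$, as $r\to\infty$ we have, uniformly in $k$,
$$f(r,k)-rk=\bigl(1+O(\ln\ln r/\ln r)\bigr)\,r(\mu-k).$$
So $f(r,k)\sim r\ln r$ if $k=o(\ln r)$, and $f(r,k)-rk\sim r\sqrt{2k\ln r}$ if $k/\ln r\to\infty$.
\item Out-degree $(1+o(1))rk$ suffices if and only if $k/\ln r\to\infty$.
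\item By Theorem~\ref{local}, the upper bounds hold for digraphs of independence number $\alpha$ with $\ln(\alpha r)$ in place of $\ln r$. If the in-degrees satisfy the same bound, the same partition also gives every vertex $k$ in-neighbours in every class.
\end{itemize}

\section{2-partitions of tournaments: the constant}\label{twoparts}

\begin{theorem}\label{two}
There is an absolute constant $\delta>0$ such that for all large $k$,
$$2k+(1+\delta)\sqrt k\le f(2,k)\le2k+2.94\sqrt k .$$
The upper bound remains true for balanced partitions of semicomplete digraphs.
\end{theorem}

We view a 2-partition as a function $\chi$ with values $\pm1$. It is $k$-good precisely when $|\chi(N^+(v))|\le d^+(v)-2k$ for all $v$.

\subsection{Proof of the upper bound}

For $t>0$ let $\phi(t)=5/\sinh(t^2/3)$ and $\psi(t)=-t\phi'(t)-2\phi(t)$. Reis and Song~\cite[Lemma 3.3]{RS} proved that $\phi''>0$, $\psi>0$ and
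\begin{equation}\label{scalar}
\min\{\phi''(t),y\}\le\tfrac34\psi(t)+\tfrac14y\,\phi(t)\qquad\mbox{for all }t,y>0 .
\end{equation}
The proof of the next lemma follows theirs. We allow a starting point and different bounds for different rows. We also replace their function $1-z^2$ by a quartic, which improves their condition from $n/2$ to $4n/7$.

\begin{lemma}\label{rs}
Let $z^0,a_1,\dots,a_m\in[-1,1]^n$, and let $\Delta_1,\dots,\Delta_m>0$ satisfy $\sum_i\phi(\Delta_i/\sqrt n)\le4n/7$. Then some $\chi\in\{-1,1\}^n$ has $|\langle a_i,\chi-z^0\rangle|\le\Delta_i+4$ for all $i$.
\end{lemma}

\pf Add the vectors $-a_i$ to the list, with the same $\Delta_i$. Put $\rho(z)=(1-z^2)(1-z^2/20)$ and $s(z)=\sum_j\rho(z_j)-7/2$. Let $\mathcal K$ be the set of $z\in[-1,1]^n$ with $\langle a_i,z-z^0\rangle\le\Delta_i$ for all $i$. If some $z\in\mathcal K$ has $s(z)\le0$, then $\sum_j(1-|z_j|)\le\frac{20}{19}\cdot\frac72<4$, and a nearest sign vector will do. So suppose that $s>0$ on $\mathcal K$. With $\phi(0)=\infty$, let $z$ minimize on $\mathcal K$ the function
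$$\Phi(z)=\frac1{s(z)}\sum_{i=1}^{2m}\phi(t_i),\qquad t_i=\frac{\Delta_i-\langle a_i,z-z^0\rangle}{\sqrt{s(z)}} .$$
The derivative of $s^{-1}\phi(\Delta/\sqrt s)$ with respect to $s$ is $\psi(\Delta/\sqrt s)/(2s^2)>0$. Since $s(z^0)<n$, we get $\Phi(z)\le\Phi(z^0)<8/7$. In particular all $t_i$ are positive.

Let $J=\{j:|z_j|<1\}$, $w_j=-2/\rho''(z_j)$, $W=\sum_{j\in J}w_j$ and $\Psi=\sum_i\psi(t_i)$. For $v$ supported on $J$ and orthogonal to $\nabla s(z)$, the second derivative of $\Phi$ along $v$ is non-negative, that is,
$$\Psi\sum_{j\in J}v_j^2/w_j\le\sum_i\phi''(t_i)\langle a_i,v\rangle^2 .$$
Require in addition that $v$ is orthogonal to each $a_i$ with $\phi''(t_i)\ge\Psi/W$. Sum over a basis of the resulting space that is orthonormal for $\sum_j v_j^2/w_j$. By Bessel's inequality, the sum of $\langle a_i,v\rangle^2$ over the basis is at most $W$. Counting dimensions and using (\ref{scalar}), we obtain
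\begin{align*}
|J|-1&\le\frac W\Psi\sum_i\min\Bigl\{\phi''(t_i),\frac\Psi W\Bigr\}\le\frac34W+\frac14s(z)\Phi(z)\\
&<\sum_{j\in J}\Bigl(\frac34w_j+\frac27\rho(z_j)\Bigr)-1 .
\end{align*}
With $u=1-z_j^2$, the $j$th summand is at most $\frac5{5+2u}+\frac{2u}7$. This is convex in $u$ and equals $1$ at $u=0$ and $u=1$. So each summand is at most $1$, a contradiction. \qed

\noindent{\bf Proof of Theorem~\ref{two}, upper bound: }
Suppose that the minimum out-degree is at least $d=\lfloor2k+2.94\sqrt k\rfloor$. Call $v$ {\bf low} if $d^+(v)\le d+d^{2/3}$, and {\bf high} otherwise. For high $v$ put $g_v=(d^+(v)-d)/2$, and note that $g_v^2\ge d^+(v)^{4/3}/8$.

We first reduce the number of variables by Lemma~\ref{step}. Start from independent uniform signs $\chi(u)$, $u\in V$. Preserve the expectations of $\chi(V)$ and of $\chi(N^+(v))$ for all low $v$. For each high $v$ take, with weight $1$, the two product functions
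$$\E_x\exp\bigl(\lambda_v(\pm\chi(N^+(v))-g_v)\bigr),\qquad\lambda_v=g_v/d^+(v).$$
Initially they are at most $\exp(-g_v^2/(2d^+(v)))$. With $\theta=d^{-1/4}$, Observation~\ref{count} gives $\Phi\le2\sum_{s>d}(2s+1)\exp(-s^{1/12}/16)<1$. We obtain a state with at most
$$n=\bigl\lceil(2d+2d^{2/3}+2)/(1-\theta)\bigr\rceil=(4+o(1))k$$
undecided vertices. Its mean vector $z^0$ has $z^0(V)=0$, and $z^0(N^+(v))=0$ for low $v$. By Jensen's inequality, $|z^0(N^+(v))|\le g_v$ for high $v$.

Apply Lemma~\ref{rs} on the undecided coordinates, padded with zero columns to length $n$. Use the row $a_0=\mathbf 1$ with $\Delta_0=n^{1/4}$. Use also the rows $a_v=2\cdot\mathbf 1_{N^+(v)}-\mathbf 1$, with $\Delta_v=2.935\sqrt n$ for low $v$ and $\Delta_v=g_v$ for high $v$. There are at most $n$ low vertices and $\phi(2.935)<0.569<4/7$. The row $a_0$ contributes $O(\sqrt n)$ to the sum in the lemma, and the high vertices contribute $o(1)$ in total. So the lemma applies.

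The resulting $\chi$ has $|\chi(V)|\le n^{1/4}+4$, and we balance it by changing $O(n^{1/4})$ signs. Since $\mathbf 1_{N^+(v)}=(a_v+a_0)/2$, low vertices now have $|\chi(N^+(v))|\le(2.935+o(1))\sqrt k\le d-2k$. High vertices have $|\chi(N^+(v))|\le\frac32g_v+O(n^{1/4})\le d^+(v)-d$. \qed

\subsection{Proof of the lower bound}

Reis and Song~\cite{RS} exceeded the Hadamard bound in Spencer's problem by replacing a few columns with random ones. We adapt their argument. Out-degrees must be controlled exactly, so the random part would have no effect if it were monochromatic. We add a few vertices to rule this out.

Fix a small $\delta>0$, let $k\to\infty$, and put $d=2k+\lfloor(1+\delta)\sqrt k\rfloor$. Let $P$ carry $P_q$, where $q=(2+o(1))d/(1+\delta)$. Then $t=2d+1-q=(\delta+o(1))q$ is even. Let $|B|=2d+1$ and fix $R\subseteq B$ with $|R|=t$. For $v\in P$, let the $B_v$ be independent uniformly random subsets of $R$ of size $t/2$.

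Add a set $W$ of $\lfloor q^{1/4}\rfloor$ vertices carrying any tournament, with $B_w=R$ for $w\in W$. Let each $w\in W$ dominate $d-t$ vertices of $P$ and be dominated by the rest of $P$. Do this so that the numbers of in-neighbours in $W$ of the vertices of $P$ differ by at most one. Take the completion, with $A=P\cup W$.

Each $v\in A$ has a set $S_v$ of exactly $d$ out-neighbours in $P\cup R$, and at most $|W|$ other out-neighbours. So the minimum out-degree is at least $d$. As $k=(1+\delta+o(1))q/4$, every $k$-good $\chi$ satisfies
\begin{equation}\label{need}
|\chi(S_v)|\le d-2k+2|W|\le(1+2\delta)\sqrt q/2\qquad(v\in A).
\end{equation}
With probability $1-o(1)$, each vertex of $R$ lies in $q/2\pm q^{2/3}$ of the sets $B_v$, $v\in P$. In that case, averaging (\ref{need}) over $P$ and over $W$ gives
$$\chi(P)+\chi(R)=O(q^{2/3}),\qquad\tfrac{d-t}{q}\chi(P)+\chi(R)=O(q^{3/4}).$$
Since $(d-t)/q<1/2$, it follows that $|\chi(P)|,|\chi(R)|\le q^{4/5}$. It is therefore enough to show that, with probability $1-o(1)$, no $\chi:P\cup R\to\{-1,1\}$ obeying these two bounds satisfies (\ref{need}) for all $v\in P$.

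Fix such a $\chi$. For $v\in P$ write $2\chi(S_v)/\sqrt q=u_v+\zeta_v$, where
$$u_v=\bigl(2\chi(N^+(v)\cap P)+\chi(R)\bigr)/\sqrt q .$$
The $\zeta_v$ are independent copies of a centred and scaled hypergeometric variable $\zeta$. It tends in distribution to $N(0,\delta)$, uniformly in $\chi$. Hoeffding's inequality for sampling without replacement~\cite{Ho} gives $\Pr[\pm\zeta\ge y]\le e^{-y^2/(5\delta)}$ for $y\ge0$.

Put $\kappa=(2\pi\delta)^{-1/2}$. We claim that for all real $u$,
\begin{equation}\label{noise}
\ln\Pr\bigl[|u+\zeta|\le1+2\delta\bigr]\le-\ln2+\delta^{1/7}+\kappa(1-u^2)-\tfrac{\kappa}{10}\mathbf 1_{|u|<0.9}.
\end{equation}
If $|u|\le1-\delta^{1/3}$, the right side is positive. If $|u|\ge1+\delta^{1/3}$, the left side is at most $-(|u|-1)^2/(6\delta)$, which is enough for small $\delta$. In the remaining range use the normal limit. The standard normal distribution function $G$ is log-concave, so $\ln G(y)\le-\ln2+\sqrt{2/\pi}\,y$. Hence the left side is at most $-\ln2+2\kappa(1+2\delta-|u|)+o(1)$. As $2(1-|u|)\le1-u^2+\delta^{2/3}$ in this range, (\ref{noise}) follows.

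Let $\bar u$ be the mean of the $u_v$, and let $N$ be the number of $v\in P$ with $|u_v|<0.9$. By (\ref{paley}) the $u_v$ have variance at least $1-o(1)$. So by (\ref{noise}), $\chi$ satisfies (\ref{need}) on $P$ with probability at most
\begin{equation}\label{prob}
2^{-q}\exp\bigl((\delta^{1/7}+o(1))q-\kappa q\bar u^2-\kappa N/10\bigr).
\end{equation}
There are at most $2^{q+t}$ functions $\chi$. For small $\delta$, those with $|\bar u|\ge0.01$ or $N\ge0.01q$ therefore contribute $o(1)$ to the union bound.

All other $\chi$ have $\Gamma:=\sum_v|u_v-\bar u|\ge0.88q$. Now $\Gamma$ depends only on $\chi|_P$. It extends to a convex function on $\mathbb R^P$, which is $\sqrt{q+1}$-Lipschitz by (\ref{paley}). For uniform signs its mean is $(\sqrt{2/\pi}+o(1))q<0.8q$, by the central limit theorem. By Talagrand's inequality~\cite{Ta}, a convex $\ell$-Lipschitz function of uniform signs exceeds its mean by $y$ with probability $O(e^{-\Omega(y^2/\ell^2)})$. So there are at most $2^{q+t-cq}$ such $\chi$, where $c>0$ does not depend on $\delta$. By (\ref{prob}) they also contribute $o(1)$ if $\delta$ is small. Thus $f(2,k)>d$, which completes the proof of Theorem~\ref{two}. \qed

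\section{Further remarks}\label{rem}

For fixed $r$ we have not determined the constant in front of $\sqrt k$, nor shown that $(f(r,k)-rk)/(r\sqrt k)$ converges as $k\to\infty$. Theorem~\ref{main} shows that its lower and upper limits both equal $\sqrt{2\ln r}+O(\ln\ln r/\sqrt{\ln r})$ for large $r$. For $r=2$, Theorem~\ref{two} disproves the natural guess $f(2,k)=2k+(1+o(1))\sqrt k$.

The case $r=2$ is close to the open problem of the best constant in Spencer's theorem. In that problem, Lemma~\ref{rs} with $z^0=0$ shows that every $n\times n$ matrix with entries in $[-1,1]$ has discrepancy at most $2.935\sqrt n+4$. This slightly improves the bound $2.9992\sqrt n+4$ of~\cite{RS}.

We have also left open the true size of the term $O(\ln\ln 2r)$ in Theorem~\ref{main}, and the best dependence on $\alpha$ in Theorem~\ref{local}.

\end{document}
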